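\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sur}{\twoheadrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\id}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hh}{ht}

\title[Splitting by elementary operations]{Splitting projective modules over polynomial algebras by elementary operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an affine algebra of dimension $d\ge2$ over an algebraically closed field of characteristic different from $2$. Banerjee and Das proved that a projective $R[T]$-module of rank $d$ has a unimodular element if it maps onto an ideal of height $d$ with $d$ generators. We prove this by elementary operations on a single unimodular row. The argument treats all determinants at once, and it needs neither cancellation over $C_1$ fields nor Euler class groups.
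\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of a criterion which reads off the splitting of a projective module over a polynomial algebra from one of its generic sections.

\textbf{Rings are commutative and Noetherian, and projective modules are finitely generated of constant rank. The field $k$ is algebraically closed, with $\operatorname{char}k\ne2$.}

\subsection{Splitting of projective modules}
Write $\mu(I)$ for the least number of generators of an ideal $I$. Mohan Kumar \cite{MK} showed that a projective module of rank $d$ over a reduced affine $k$-algebra of dimension $d$ splits off a free summand of rank one if it maps onto an ideal $I$ with $\hh(I)=\mu(I)=d$. The analogue for polynomial extensions was proved by Bhatwadekar and Sridharan \cite[Theorem 4.5]{BS01} in characteristic zero, for trivial determinant. The general statement is due to Banerjee and Das \cite[Theorem 3.4 and Corollary 3.5]{BD}, and it is the one we prove [Theorem \ref{main} and Corollary \ref{stfree}].

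\begin{theorem}\label{intro}
Let $R$ be an affine $k$-algebra of dimension $d\ge2$ and $P$ a projective $R[T]$-module of rank $d$. If $P$ maps onto an ideal $I$ with $\hh(I)=\mu(I)=d$, then $P\simeq Q\oplus R[T]$ for some $Q$. In particular, every stably free $R[T]$-module of rank $d$ splits in this way.
\end{theorem}

The height condition is left implicit in \cite[Theorem 1.2]{BD}. It cannot be omitted (Remark \ref{height}).

The proof in \cite{BD} passes to the $C_1$ field $k(T)$. Its core is cancellation for all projective modules of rank two on affine surfaces over that field. This rests on Suslin's theorem \cite{Su} and the divisibility of $SK_1$ of curves, on the extension to singular rings in \cite{RV}, and on an adaptation of Bhatwadekar's proof for non-free modules \cite{Bh}. The subtraction principle of \cite{BS00} is also needed, as is the weak Euler class group when $\det P$ is nontrivial. We use none of these results.

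\subsection{The method}
A surjection $P\sur\id{a_1,\dots,a_d}$ gives a unimodular row $(\delta,a_1,\dots,a_d)$, where $\delta$ is a determinant. We say that the row \emph{presents} $P$. The proof has three parts.
\begin{enumerate}
\item Over $k(T)$, a row still presents $P$ after elementary operations, provided that the first and last rows satisfy a mild dimension condition (Proposition \ref{orbit}).
\item Elementary operations move $a_3,\dots,a_d$ into $R$ (Proposition \ref{constants}).
\item Modulo these constants we have a row of length three over $A[T]$, with $\dim A\le2$. The square root of a unipotent matrix shows that it is completable over $k(T)$ (Proposition \ref{surface}). This lets us reach $a_1=1$.
\end{enumerate}
The gain comes from (2): the surface in (3) is defined over $k$, so no arithmetic of $k(T)$ is needed. We quote only the four general results \ref{EE}--\ref{monic}. The last of them returns us from $k(T)$ to $k[T]$, exactly as in \cite{BD}.

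Several of the ideas are known. Part (1) is a counterpart, for a fixed module of any determinant, of the map from orbits of rows to the Euler class group \cite{DZ,vdK}. Part (2) is a variant of a normal form of Roitman \cite[Theorem 5]{Ro} and Rao \cite{Rao}; see also \cite[Theorem 4.10]{Sh}. We keep their first step and replace their degree reduction by a dimension count. The completion in (3) follows from \cite[Corollary 2.5]{Rao} and \cite{MS}. We prove it directly by the arguments of Karoubi \cite{Ka} and Bass \cite{Ba}. Turning a completed row into new generators of an ideal is the device of \cite[Lemma 5.2]{BS00}, also used in \cite{BD}.

\section{Preliminaries}

For an element $m$ of a projective $A$-module $M$, put $O(m)=\{\psi(m):\psi\in M^*\}$. We call $m$ \emph{unimodular} if $O(m)=A$. The unit ideal has infinite height.

\begin{lemma}[Eisenbud--Evans \cite{EE}; see {\cite[Corollary 2.13]{BS00}}]\label{EE}
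Let $M$ be a projective $A$-module of rank $r$, and let $(m,b)\in M\oplus A$ be unimodular. Then $\hh O(m+by)\ge r$ for some $y\in M$. If $r>\dim A$, this $m+by$ is unimodular.
\end{lemma}

\begin{lemma}[Swan--Towber \cite{ST}]\label{ST}
Over any ring, a unimodular row $(w^2,a,b)$ is the first row of an invertible matrix.
\end{lemma}

\begin{theorem}[Lindel {\cite[Theorem 2.6]{Li}}]\label{lindel}
Let $M$ be a projective $A[T]$-module of rank at least $\max(2,\dim A+1)$. The maps $(m,b)\mapsto(m+by,b)$ and $(m,b)\mapsto(m,b+\psi(m))$, with $y\in M$ and $\psi\in M^*$, generate a group acting transitively on the unimodular elements of $M\oplus A[T]$.
\end{theorem}

\begin{theorem}[Bhatwadekar--Sridharan {\cite[Theorem 3.4]{BS01}}]\label{monic}
Let $A$ be a ring of dimension $d$ containing an infinite field, and $P$ a projective $A[T]$-module of rank $d$. If $P_h$ has a unimodular element for some monic $h\in A[T]$, then so does $P$.
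\end{theorem}

\noindent\textbf{Notation.} Put $F=k(T)$. For an affine $k$-algebra $A$, let $A_F=A\otimes_kF$ be the localization of $A[T]$ at $k[T]\setminus\{0\}$. It is an affine $F$-algebra of dimension $\dim A$, and its minimal primes are extended from $A$. A \emph{symplectic module} is a projective module with a nonsingular alternating form, and $H$ is the hyperbolic plane.

\smallskip
The next two lemmas are classical, and their proofs are short.

\begin{lemma}[Karoubi]\label{karoubi}
Let $\frac12\in A$, and let $W$ be a symplectic $A[T]$-module which is free as a module. Then $W\perp H^m\simeq(W/TW)[T]\perp H^m$ for some $m$.
\end{lemma}

\begin{proof}
Let the form be given by the alternating $r\times r$ matrix $\beta=\beta_0+\dots+\beta_nT^n$. The form on $W\perp H^r$ is $x^t\beta x'+y^tz'-z^ty'$. If $n\ge2$, the change of variables
\[
(x,y,z)\longmapsto\bigl(x,\ y+Tx,\ z-\tfrac12T^{n-1}\beta_nx\bigr)
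\]
lowers its degree in $T$. So we may assume $\beta=\beta_0(1+T\nu)$, with $\nu$ a matrix over $A$. Then $\nu^t\beta_0=\beta_0\nu$, and $\nu$ is nilpotent because $1+T\nu$ is invertible. The finite sum $\rho=\sum_i\binom{1/2}{i}(T\nu)^i$ has coefficients $\binom{1/2}{i}\in\mathbb Z[\frac12]$, and $\rho^t\beta_0\rho=\beta_0\rho^2=\beta$.
\end{proof}

\begin{lemma}[Bass]\label{bass}
Let $\dim B\le2$, and let $W,W'$ be symplectic $B$-modules of rank at least $2$. If $W\perp H\simeq W'\perp H$, then $W\simeq W'$.
\end{lemma}

\begin{proof}
Write the form on $W\perp H$ as $\omega(w,w')+st'-ts'$. For $y\in W$ and $\lambda\in B$ we have isometries
\[
\iota(w,s,t)=(w,t,-s),\qquad E_{y,\lambda}(w,s,t)=\bigl(w+sy,\ s,\ t+\omega(w,y)+\lambda s\bigr).
\]
Let $x=(w,s,t)$ be unimodular. By Lemma \ref{EE}, some $(w+sy,t+\lambda s)$ is unimodular. As $\omega(w,y)=\omega(w+sy,y)$, applying $E_{y,\lambda}$ makes $(w,t)$ unimodular. After $\iota$ the pair $(w,s)$ is unimodular, so another $E_{y,\lambda}$ makes $t=1$. Applying $\iota$ and then $E_{-w,-t}$, we reach $(0,1,0)$. Hence $x^\perp/Bx\simeq W$ for every unimodular $x$. By hypothesis, $W'$ is of this form.
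\end{proof}

\section{Generic sections and unimodular rows}

Let $\Lambda$ be a projective module of rank one over a ring $B$. A \emph{row} is an element $(\delta,a)=(\delta,a_1,\dots,a_d)$ of $\Lambda\oplus B^d$, and $\id a$ is the ideal generated by the $a_i$. An \emph{elementary operation} adds to $a_i$ a multiple of another $a_j$ or an element of $O(\delta)$, or it adds to $\delta$ an element of some $a_j\Lambda$. Elementary operations over a quotient of $B$ lift to $B$.

In this section $P$ is a projective $B$-module of rank $d\ge2$, and $\Lambda=\wedge^dP^*$.

\begin{definition}
A unimodular row $(\delta,a)$ \emph{presents} $P$ if there are $\phi_1,\dots,\phi_d\in P^*$ such that $\sum a_i\phi_i$ maps $P$ onto $\id a$ and $\phi_1\wedge\dots\wedge\phi_d\equiv\delta\bmod\id a\Lambda$.
\end{definition}

If such a row has $a_1=1$, then $P$ has a unimodular element. Replacing the column $(\phi_i)$ by $N(\phi_i)$ gives the following rule for changing generators.
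\begin{itemize}
\item[$(*)$] Let $(\delta,a)$ present $P$. Suppose that $\id{a'}=\id a$ and $a=a'N$ with $N\in M_d(B)$. Then every unimodular row $(\delta',a')$ with $\delta'\equiv\det(N)\,\delta\bmod\id a\Lambda$ presents $P$.
\end{itemize}
In particular, we may apply $\SL_d(B)$ to $a$, and we may alter $\delta$ modulo $\id a$.

\begin{lemma}\label{move}
Let $(\delta,a)$ present $P$, and suppose that $\dim B/\id{a_i:i\ne j}\le1$. Then the row still presents $P$ after any element of $O(\delta)$ is added to $a_j$.
\end{lemma}

\begin{proof}
By symmetry take $j=d$. Put $\alpha=\sum a_i\phi_i$, and use bars for reduction modulo $J=\id{a_1,\dots,a_{d-1}}$. For $i<d$ and $\gamma\in P^*$, the substitution
\[
(\phi_i,\phi_d)\longmapsto(\phi_i+a_d\gamma,\ \phi_d-a_i\gamma)
\]
preserves $\alpha$, $\ol\phi_d$, and every $\phi_l$ modulo $\id a$. So we are free to alter $\ol\phi_1,\dots,\ol\phi_{d-1}$ by multiples of $a_d$.

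At a prime of $\ol B$ containing $a_d$, the $\ol\phi_i$ form a basis. At any other prime, $\ol\alpha=a_d\ol\phi_d$ is surjective. Thus $\ol\phi_d$ is unimodular. For $i=d-1,\dots,2$ in turn, apply Lemma \ref{EE} to the pair $(\ol\phi_i,a_d)$ and the projective module $\ol P^*/\id{\ol\phi_{i+1},\dots,\ol\phi_d}$, of rank $i>\dim\ol B$. This makes $\ol\phi_2,\dots,\ol\phi_d$ a basis of a direct summand of $\ol P^*$. Then $\gamma\mapsto\gamma\wedge\ol\phi_2\wedge\dots\wedge\ol\phi_d$ maps $\ol P^*$ onto $\ol\Lambda$. Altering $\ol\phi_1$, we obtain
\[
\delta_0:=\phi_1\wedge\dots\wedge\phi_d\equiv\delta\bmod J\Lambda.
\]

Given $\ell\in\Lambda^*$, put $a'=(a_1,\dots,a_{d-1},a_d+\ell(\delta_0))$ and $\alpha'=\sum a_i'\phi_i$. We check that $\alpha'(P)=\id{a'}$ at each prime $\mathfrak p$ of $B$. If $\delta_0$ generates $\Lambda_{\mathfrak p}$, the $\phi_i$ form a basis there, and this is clear. Otherwise $\id a\not\subset\mathfrak p$, so $\alpha$ is surjective at $\mathfrak p$. So is $\alpha'$, because $\alpha'\equiv\alpha\bmod\mathfrak p$. Hence $(\delta_0,a')$ presents $P$. Since $\delta_0\equiv\delta$ and $\ell(\delta_0)\equiv\ell(\delta)$ modulo $J$, rule $(*)$ finishes the proof.
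\end{proof}

Call a unimodular row $(\delta,a)$ \emph{admissible} if $\dim B/\id a\le1$.

\begin{proposition}\label{orbit}
Let $B$ be an affine $F$-algebra of dimension at most $d$. Suppose that two admissible rows are connected by elementary operations, through arbitrary intermediate rows. If one of the two presents $P$, then so does the other.
\end{proposition}

\begin{proof}
Say that unimodular rows $(\delta,a)$ and $(\delta,a')$ are \emph{related} if $a'\equiv ag\bmod O(\delta)$ for some $g\in\SL_d(B)$. This is an equivalence relation.

\smallskip\noindent\textbf{Step 1.} \emph{If two admissible rows are related and one presents $P$, so does the other.}

By $(*)$ we may assume $a'\equiv a\bmod O(\delta)$. Let $U\subset\Spec B$ be the open set where neither $a$ nor $a'$ vanishes. Its complement has dimension at most $1$. Fix $j$, and consider in $U\times M_d$ the equations
\[
(a'g)_i=0\quad(i<j),\qquad(ag)_i=0\quad(i>j).
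\]
At each point of $U$, these are nonzero linear conditions on $d-1$ distinct columns of the matrix $g$. So they define a scheme of dimension at most $d^2+1$, whose general fibre over $M_d$ has dimension at most $1$. As $F$ is infinite, one invertible $g\in M_d(F)$ works for all $j$. Rescaling a column, we may take $\det g=1$. After replacing $a,a'$ by $ag,a'g$, we have
\[
\dim B/\id{a_1',\dots,a'_{j-1},a_{j+1},\dots,a_d}\le1\qquad(1\le j\le d).
\]
Now Lemma \ref{move} changes $a$ into $a'$, one coordinate at a time.

\smallskip\noindent\textbf{Step 2.} Let $(\delta,a)$ be any unimodular row, and fix $j$. By Lemma \ref{EE}, we can add elements of $O(\delta)+a_jB$ to the $a_i$ with $i\ne j$ so that they generate an ideal of height at least $d-1$. The resulting row $(\delta,b)$, with $b_j=a_j$, is admissible and related to $(\delta,a)$. So every class contains admissible rows. By Step 1, either all or none of these present $P$; in the first case call the class \emph{good}.

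It remains to see that elementary operations preserve goodness. Those which alter some $a_i$ preserve the class. Suppose $\delta'\in\delta+a_j\Lambda$. Then $O(\delta')+a_jB=O(\delta)+a_jB$, so the admissible row $(\delta',b)$ is related to $(\delta',a)$. By $(*)$, it presents $P$ if and only if $(\delta,b)$ does.
\end{proof}

\section{Unimodular rows over polynomial algebras}

For $\pi\in R$, call a polynomial in $R[T]$ \emph{$\pi$-monic} if its leading coefficient is a unit in $R_\pi$.

\begin{proposition}\label{constants}
Let $R$ be a reduced affine $k$-algebra of dimension $d\ge2$, let $\Lambda$ be a projective $R[T]$-module of rank one, and let $v\in\Lambda\oplus R[T]^d$ be unimodular. There exist $\sigma\in\Lambda$, an element $\pi\in R\cap O(\sigma)$, and elementary operations carrying $v$ to a row $(\delta,f,g,c_3,\dots,c_d)$ such that
\begin{enumerate}
\item $f$ is $\pi$-monic and $f\equiv1\bmod\pi$;
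\item $c_3,\dots,c_d\in R$ and $\dim R/\id{c_3,\dots,c_d}\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $K$ be the total quotient ring of $R$, so that $K[T]$ is a finite product of principal ideal domains. Choose $\sigma\in\Lambda$ generating $\Lambda\otimes K[T]$. By Lemma \ref{EE} we may assume that $a_2$ is a non-zero-divisor. Then $a_2K[T]$ contains a monic polynomial, so some $h\in a_2R[T]$ has a non-zero-divisor as leading coefficient. After adding $T^Nh$ with $N\gg0$, so does $a_1$. Choose a non-zero-divisor $\pi\in R\cap O(\sigma)$ divisible by that coefficient. Then $a_1$ is $\pi$-monic.

Since $\dim R/\id\pi\le d-1$, Theorem \ref{lindel} gives elementary operations modulo $\pi$ which make $a_1=1$. We lift them one at a time, with the following precaution. If $a_i$ is $\pi$-monic and $j\neq i$, then adding $\pi T^Na_i$ to $a_j$, for $N\gg0$, makes $a_j$ also $\pi$-monic and changes nothing modulo $\pi$. Do this before each lifted operation. As an operation alters just one coordinate, a $\pi$-monic coordinate always survives. Using it once more at the end if necessary, we find that $f=a_1$ satisfies (1).

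\smallskip\noindent\textbf{Step 2.} By (1), the ring $D=R[T]/\id f$ equals $R_\pi[T]/\id f$ and is finite over $R_\pi$, and $\sigma$ generates $\Lambda/f\Lambda$. So the coordinates $\delta,a_2,\dots,a_d$ give a unimodular row $(b_1,\dots,b_d)$ over $D$. Elementary operations on it lift without altering $f$. It is enough to make $b_3,\dots,b_d$ the images of elements $c_i$ as in (2), since we can then subtract multiples of $f$.

We use descending induction on $e=d,\dots,3$. Suppose that $b_{e+1},\dots,b_d$ are the images of $c_{e+1},\dots,c_d\in R$, and that $A=R/\id{c_{e+1},\dots,c_d}$ has dimension at most $e$. Represent the $b_i$ by polynomials. Consider the triples $(x,q,\lambda)$ in which
\begin{itemize}
\item $x$ is a closed point of $\Spec A_\pi$, and $q\in k[T]$ is monic of degree two;
\item $\lambda=(\lambda_1,\dots,\lambda_{e-1})$ consists of polynomials in $k[T]$ of degree at most one;
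\item $q$ divides $f(x,T)$ and $b_i(x,T)+\lambda_ib_e(x,T)$ for all $i<e$.
\end{itemize}
They form an algebraic set. A given $x$ allows only finitely many $q$. Moreover, $x$ and $q$ determine $\lambda$, because unimodularity forces $b_e(x,T)$ to be invertible modulo $q$. So this set has dimension at most $e$, while $\lambda$ ranges over an affine space of dimension $2e-2>e$.

Choose $\lambda$ occurring in no triple, and replace $b_i$ by $b_i+\lambda_ib_e$ for $i<e$. The finite $A_\pi$-algebra
\[
D'=D/\id{b_i:i\ne e}=A_\pi[T]/\id{f,b_1,\dots,b_{e-1}}
\]
now has fibre $k$ or $0$ at every closed point. By Nakayama's lemma, $A_\pi\to D'$ is surjective. Hence $\pi^nb_e=c$ in $D'$ for some $n\geq0$ and $c\in R$, and $c$ is a unit in $D'$.

Let $\mathfrak j$ be the kernel of $A\to D'$. A minimal prime of $A$ containing $\mathfrak j$ is contracted from $D'$, so it does not contain $c$. By prime avoidance, we may alter $c$ modulo $\mathfrak j$ so that it lies in no minimal prime of $A$. Then $\dim A/\id c\le e-1$. Finally, apply $\operatorname{diag}(\pi^{-n},\pi^n)$, a product of elementary matrices over $D$, to $(b_{e-1},b_e)$. Then $b_e-c$ lies in the ideal generated by the other $b_i$, so elementary operations make $b_e=c$.
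\end{proof}

\begin{proposition}\label{surface}
Let $A$ be an affine $k$-algebra of dimension at most $2$. Every unimodular $v\in A[T]^3$ is the first row of a matrix in $\SL_3(A_F)$.
\end{proposition}

\begin{proof}
Let $Q$ be the kernel of $v:A[T]^3\to A[T]$. We must show that $Q\otimes A_F$ is free. By Lemma \ref{EE}, the row $v(0)$ is elementarily equivalent to some $(u,a,b)$ with $A/\id{a,b}$ Artinian. Every unit of this ring is a square, as $k$ is algebraically closed and $\frac12\in k$. So we may take $u=w^2$, and $Q/TQ$ is free by Lemma \ref{ST}.

A trivialization of $\wedge^2Q$ makes $Q$ symplectic, and $Q\perp H$ is free as a module. By Lemma \ref{karoubi}, $Q\perp H^m\simeq(Q/TQ)[T]\perp H^m$ for some $m$. Over $A_F$, Lemma \ref{bass} cancels $H^m$.
\end{proof}

A standard doubling argument gives the relative version, which is what allows an arbitrary determinant in Theorem \ref{intro}.

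\begin{corollary}\label{relative}
In Proposition \ref{surface}, let $\pi\in A$, and suppose that $v$ is congruent modulo $\pi$ to the first row $v_0$ of some $\Theta_0\in\SL_3(A[T])$. Then $v$ is the first row of some $\Theta\in\SL_3(A_F)$ with $\Theta\equiv\Theta_0\bmod\pi$.
\end{corollary}

\begin{proof}
The ring $A'=\{(x,y)\in A\times A:x\equiv y\bmod\pi\}$ is finite over $A$, hence affine of dimension at most $2$. The pair $(v,v_0)$ is a row over $A'[T]$. It is unimodular, since it is so over the integral extension $A[T]\times A[T]$. Proposition \ref{surface} for $A'$ gives $\Theta_1,\Theta_2\in\SL_3(A_F)$, congruent modulo $\pi$, with first rows $v$ and $v_0$. Take $\Theta=\Theta_0\Theta_2^{-1}\Theta_1$.
\end{proof}

\section{The splitting criterion}

\begin{theorem}\label{main}
Let $R$ be an affine $k$-algebra of dimension $d\ge2$ and $P$ a projective $R[T]$-module of rank $d$. Suppose that $\alpha:P\sur I$ is a surjection onto an ideal with $\hh(I)=\mu(I)=d$. Then $P$ has a unimodular element.
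\end{theorem}

\begin{proof}
Unimodular elements lift modulo nilpotents, so we may assume that $R$ is reduced. Put $B=R_F$ and $\Lambda=\wedge^dP^*$. By Theorem \ref{monic}, it suffices to find a unimodular element in $P\otimes B$.

Write $I=\id{a_1,\dots,a_d}$ and $\alpha=\sum a_i\phi_i$ with $\phi_i\in P^*$. At a maximal ideal containing $I$, the ideal $I$ needs $d$ generators by Krull's theorem, so the $\phi_i$ form a basis there. Thus $(\phi_1\wedge\dots\wedge\phi_d,a_1,\dots,a_d)$ is unimodular. Over $B$ it is admissible and presents $P\otimes B$.

Proposition \ref{constants} carries this row to $v=(\delta,f,g,c_3,\dots,c_d)$ and provides $\sigma$ and $\pi$. Put $A=R/\id{c_3,\dots,c_d}$. By \ref{constants}(1), the coefficients of $f$ generate the unit ideal, so $f$ lies in no minimal prime of $A_F$. Hence $v$ is admissible over $B$, and it presents $P\otimes B$ by Proposition \ref{orbit}.

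Let $J=\id{f,g,c_3,\dots,c_d}\subset R[T]$. Both $\sigma$ and $\delta$ generate $\Lambda/J\Lambda$, so $\sigma\equiv u\delta\bmod J\Lambda$ for some $u\in R[T]$ which is a unit modulo $J$. The row $(u,g,-f)$ is unimodular over $A[T]$. By Corollary \ref{relative}, it is the first row of a matrix $\Theta\in\SL_3(A_F)$ with
\[
\Theta\equiv\begin{pmatrix}u&g&-1\\0&1&0\\1&0&0\end{pmatrix}\bmod\pi.
\qquad\text{Then}\qquad
\Theta\begin{pmatrix}0\\f\\g\end{pmatrix}=\begin{pmatrix}0\\f'\\g'\end{pmatrix}
\]
for some $f',g'\in A_F$. They generate the same ideal as $f,g$, and $f'\equiv f\equiv1\bmod\pi$. Moreover, $(f,g)=(f',g')\tau^t$, where $\tau$ is the lower right $2\times2$ block of $\Theta^{-1}$. By the cofactor formula, $\det\tau=\Theta_{11}=u$.

Lift $f',g',\tau$ to $B$, with $f'\in1+\pi B$. Then $a'=(f',g',c_3,\dots,c_d)$ generates $JB$, and $(f,g,c_3,\dots,c_d)=a'N$ for a block triangular matrix $N$ with diagonal blocks $\tau^t$ and the identity. Since $\det N\equiv u\bmod JB$, rule $(*)$ shows that the admissible row $(\sigma,a')$ presents $P\otimes B$.

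Finally, $\pi\in O(\sigma)$, so one elementary operation replaces $f'$ by $1$. By Proposition \ref{orbit}, the row $(\sigma,1,g',c_3,\dots,c_d)$ presents $P\otimes B$. Therefore $P\otimes B$ has a unimodular element.
\end{proof}

\begin{corollary}\label{stfree}
Let $R$ be an affine $k$-algebra of dimension $d\ge2$. Every stably free $R[T]$-module $P$ of rank $d$ has a unimodular element.
\end{corollary}

\begin{proof}
By Theorem \ref{lindel}, $P\oplus R[T]$ is free. So $P$ is the kernel of a unimodular row $(u,a_1,\dots,a_d)$. By Lemma \ref{EE} we may assume that $I=\id{a_1,\dots,a_d}$ has height at least $d$. The first coordinate maps $P$ onto $(I:u)=I$. Either $I=R[T]$, and we are done, or $\hh(I)=\mu(I)=d$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}\label{height}
The condition $\mu(I)=d$ alone is not enough. Let $\Spec R=C_1\times C_2$ be a product of smooth affine complex curves of positive genus. By Mumford's theorem \cite{Mu}, some point $(x_1,x_2)$ has nonzero class in $CH^2(\Spec R)$. Let $L_i\subset R[T]$ be the extension of the ideal of $x_i$. Then $P=L_1\oplus L_2$ maps onto $L_1$, and $\mu(L_1)=2$. But $c_2(P/TP)\ne0$, so $P$ has no unimodular element.
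\end{remark}

\end{document}
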